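\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\chb{{\rm Dome}(\Omega)}
\newcommand\rs{\hat{\mathbb{C}}}
\newcommand\R{\mathbb{R}}
\newcommand\Ht{\mathbb{H}^3}
\newcommand\Hp{\mathbb{H}^2}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\pr{{\rm pr}}

\title[Uniformly perfect domains and their domes]{Uniformly perfect domains and their domes:
an elementary proof of a theorem of Bridgeman and Canary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeman and Canary gave an explicit bound, in terms of injectivity radius, for the dilatation
of a conformally natural quasiconformal map from a uniformly perfect domain to its dome.
We give a short proof of their theorem, with smaller constants. The map sends each point of the
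domain to the minimum point of an explicit convex function on the universal cover of the dome,
and its dilatation is read off from the Hessian of that function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\rs$ be a hyperbolic domain. Its {\em dome}, $\chb$, is the boundary of the convex
hull of $\rs-\Omega$ in $\Ht$, and the path metric makes it a complete hyperbolic surface. The
nearest point retraction $r:\Omega\to\chb$ is a homotopy equivalence. It is {\em conformally natural},
meaning that it commutes with the M\"obius transformations preserving $\Omega$, but it need not be
injective. Sullivan \cite{sullivan} and Epstein and Marden \cite{EM87} replaced $r$ by a conformally
natural quasiconformal map when $\Omega$ is simply connected. Marden and Markovic \cite{MM} did the same
when $\Omega$ is {\em uniformly perfect}, that is, when the injectivity radius of its Poincar\'e metric
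has a positive lower bound. Bridgeman and Canary \cite{BC13} then found nearly optimal bounds for the
dilatation. We prove the following form of their main theorem by a direct construction.

\begin{theorem}\label{main}
Suppose that the Poincar\'e metric of a hyperbolic domain $\Omega$ has injectivity radius at least
$\nu>0$. Then $r$ is boundedly homotopic to a conformally natural $K$-quasiconformal map
$\phi:\Omega\to\chb$ with
$$K\le 8e^{\pi^2/2\nu}+23.$$
\end{theorem}

The bound in \cite[Theorem 1.1]{BC13} is $M(\nu)=48\pi e^me^{\pi^2/2\nu}+12\pi$, where
$m=\cosh^{-1}(e^2)$, and this is larger for every $\nu$. The argument also recovers
\cite[Theorem 1.2]{BC13}, where the bound is $24\pi/\hat\nu+12\pi$.

\begin{theorem}\label{main2}
If instead $\chb$ has injectivity radius at least $\hat\nu>0$, then the same conclusion holds with
$$K\le \frac{16\pi}{\hat\nu}+31.$$
\end{theorem}

As in \cite{BC13}, there is a consequence for hyperbolic 3-manifolds.

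\begin{corollary}\label{manifold}
Let $N=\Ht/\Gamma$ be a hyperbolic 3-manifold with $\Gamma$ non-elementary. Suppose that the domain of
discontinuity of $\Gamma$ has injectivity radius at least $\nu$, or that its dome has injectivity radius
at least $\hat\nu$. Then the nearest point retraction from the conformal boundary of $N$ to the boundary
of its convex core is boundedly homotopic to a quasiconformal map satisfying the corresponding bound above.
\end{corollary}

Each hypothesis is used only to exclude large round annuli. A {\em round annulus} of modulus $s/2\pi$ is
a M\"obius image of $\{e^{-s/2}<|\zeta|<e^{s/2}\}$. A round annulus in $\Omega$ is {\em essential} if both
of its complementary disks meet $\rs-\Omega$. We deduce both theorems from the next one.

\begin{theorem}\label{round}
Let $s\ge0$, and let $\Omega$ be a hyperbolic domain in which every essential round annulus has modulus
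at most $s/2\pi$. Then there is a conformally natural $C^1$ diffeomorphism $\phi:\Omega\to\chb$ of
dilatation at most
$$16\cosh(s/2)+15,$$
and a homotopy from $r$ to $\phi$ whose tracks have length less than $1$.
\end{theorem}

When $\Omega$ is itself a round annulus of modulus $s/2\pi$, the least possible dilatation is
$\pi\sinh(s/2)/s$ (see \cite[Section 5]{BC13}), so the exponential rate cannot be lowered.

\section{Historical discussion}

For simply connected domains, Epstein and Marden \cite{EM87} obtained the bound $82.7$ by a direct
geometric construction. Epstein, Marden and Markovic \cite{EMM1,EMM2} reduced it to $13.88$ using complex
earthquakes and holomorphic motions, and Bridgeman, Canary and Yarmola \cite{BCY} refined that method to
reach $7.1695$. In this special case Theorem \ref{round} gives only $31$.

For uniformly perfect domains, Marden and Markovic \cite{MM} argue by compactness and obtain no explicit
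constant. The Douady--Earle extension gives an explicit but very large one \cite{BC10}. The proof of the
bound $M(\nu)$ in \cite{BC13} combines several substantial results: an embedding criterion for pleated
planes and an equivariant holomorphic motion from \cite{EMM1}, the complex angle scaling maps of
\cite{EMM2}, estimates on bending and injectivity radius from \cite{BC03}, and the theorem of \cite{BC10}
that $r$ lifts to a quasi-isometry of universal covers. We use none of these. Beyond elementary hyperbolic
geometry and the Schwarz lemma, we assume only the classical description of $r$ and of the dome as a
pleated surface.

Several ideas below come from earlier work. Making room for the regions collapsed by $r$, by spreading
them out near the bending lines, is already the strategy of \cite{EM87}. The vector $\Delta$ of
Section \ref{flat} comes from Mess's construction of a flat spacetime from a measured lamination
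\cite{mess}. Lemma \ref{delta} is a form of the known relation between that spacetime and the Thurston
metric, developed by Benedetti and Bonsante \cite{BB}. The integral in our definition (\ref{E}) is a
smoothing of the support function of Mess's spacetime. Bonsante and Seppi \cite{BS} used this support
function to relate bounded laminations to convex surfaces with controlled principal curvatures. Bounds on
the bending along short arcs go back to Bridgeman \cite{bridgeman}, and Proposition \ref{bend} is a variant
of \cite[Proposition 5.1]{BC03} with a different proof. What we add is the definition of $\phi$ by
minimization, together with the estimates for it.

\section{Background}

This section fixes notation for the nearest point retraction and the bending lamination, and proves two
known facts in the form that we need.

We use the hyperboloid model $\Ht\subset\R^{3,1}$, so that $\cosh d(p,q)=-\ip pq$ and the points of $\rs$
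are the future null rays. Fix a unit spacelike vector $u$, and put $\R^{2,1}=u^\perp$ and
$\Hp=\Ht\cap u^\perp$. If $n\in\R^{2,1}$ is a unit normal to a geodesic of $\Hp$, then $\ip xn$ is the
hyperbolic sine of the signed distance from that geodesic to $x$.

\subsection{The nearest point retraction}

Let $\Lambda=\rs-\Omega$ and let $C\subset\Ht$ be its convex hull. When $C$ lies in a plane, the dome is
understood to be the double of $C$, with one sheet facing each side. The facts in the next paragraph may be
found in \cite[Chapter 1]{EM87}.

If the null vector $\lambda$ represents $z\in\Omega$, then $r(z)$ is the unique point of $C$ at which
$-\ip{\cdot}{\lambda}$ is least. The map $r$ is a proper homotopy equivalence. It extends continuously over
$\Ht-C$ as the nearest point projection, which does not increase lengths. Let $\xi(z)$ be the representative
of $z$ with $\ip{\xi(z)}{r(z)}=-1$. Then $\xi(z)-r(z)$ is the outward unit normal of a support plane at
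$r(z)$. In this way $\Omega$ is identified with the set of pairs consisting of a point of the dome and a
co-oriented support plane at that point.

The metric $\ip{d\xi}{d\xi}$ in the following lemma is the Thurston metric of $\Omega$ (compare \cite{KP}).

\begin{lemma}\label{xi}
The map $\xi$ is $C^1$, and $d\xi_z$ is a conformal isomorphism onto the spacelike plane
$\{r(z),\xi(z)\}^\perp$.
\end{lemma}

\begin{proof}
View $\rs$ as the unit sphere in $\R^3$ and put $\iota(z)=(z,1)$. Then $\xi=\iota/f$, where
$f(z)=-\ip{r(z)}{\iota(z)}$. By the minimizing property of $r$, the difference $f(w)-f(z)$ lies between
$-\ip{r(w)}{\iota(w)-\iota(z)}$ and $-\ip{r(z)}{\iota(w)-\iota(z)}$. As $r$ is continuous, $f$ is $C^1$ with
$df=-\ip r{d\iota}$. Differentiating $\iota/f$ gives $\ip{d\xi}r=\ip{d\xi}\xi=0$ and
$\ip{d\xi}{d\xi}=f^{-2}\ip{d\iota}{d\iota}$.
\end{proof}

\subsection{Pleated planes}\label{pleated}

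A {\em measured lamination} is a locally finite measure on the space of geodesics of $\Hp$ whose support
consists of disjoint geodesics, called {\em leaves}. The components of the complement of the leaves are
called {\em gaps}.

\begin{theorem}{\rm (Thurston \cite{ThBook}, Epstein--Marden \cite[Chapters 1 and 3]{EM87})}
For any hyperbolic domain $\Omega$, there is a locally isometric covering $P:\Hp\to\chb$, and it is obtained
by bending $\Hp$ along a measured lamination $\mu$. Each leaf is mapped to a geodesic with endpoints in
$\Lambda$. If $y$ lies on a leaf $\ell$ with $\mu(\ell)>0$, then the support planes at $P(y)$ turn about
$P(\ell)$ through the angle $\mu(\ell)\le\pi$. Otherwise the support plane at $P(y)$ is unique.
\end{theorem}

We now write out what bending means. A point $z$ of the universal cover $\tilde\Omega$ is a point
$y_z\in\Hp$ together with a support plane at $P(y_z)$. The map $z\mapsto y_z$ is a lift of $r$ and is proper.
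We regard $\xi$ as a function on $\tilde\Omega$, and choose $P$ so that $u$ corresponds to the outer side of
the dome. Let $B_z$ be the orientation-preserving isometry of $\Ht$ which agrees with $P$ on the leaf or gap
containing $y_z$ and takes $u$ to the outward normal of the support plane of $z$. Thus
$$\xi(z)=B_z(y_z+u).$$

Given $z,w\in\tilde\Omega$, roll a support plane along the image of the segment $[y_z,y_w]$, from the plane
of $z$ to the plane of $w$. Let $b=b(z,w)$ be the total bending encountered. This is the measure of the
leaves separating $y_z$ from $y_w$, plus the angle turned about any leaf through $y_z$ or $y_w$. We use the
accumulated bending $t\in[0,b]$ as a parameter. At time $t$ we have a point $y_t$ of the segment, a leaf
$\ell_t$ through it, and a support plane at $P(y_t)$, with associated isometry $B_t$. Let $n_t$ be the
forward unit normal of $\ell_t$, that is, the direction in which the outward normal is tilting. These
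leaves do not cross and are coherently co-oriented, so
\begin{equation}\label{signs}
\ip{n_t}{y_z}\le0\le\ip{n_t}{y_w}\qquad\text{and}\qquad \ip{n_t}{n_{t'}}\ge1 .
\end{equation}
Rotation about $\ell_t$ has infinitesimal generator $X_tv=\ip vu n_t-\ip v{n_t}u$. The statement that $P$ is
obtained by bending says that $B_t$ is a Lipschitz path from $B_z$ to $B_w$ with
\begin{equation}\label{ode}
B_t'=B_tX_t\quad\text{for almost every }t.
\end{equation}
Indeed, for finitely many leaves, (\ref{ode}) says that $B_z^{-1}B_t$ is the ordered product of the rotations
about the leaves crossed. Bending along a general lamination is defined by a limit of such products (see
\cite[Chapter 3]{EM87} or \cite[Section 4.1]{BB}), and the integral form of (\ref{ode}) passes to the limit.

It is convenient to co-orient all the leaves away from $z$. This turns $\mu$ into a measure $\mu_z$ on the
unit spacelike vectors of $\R^{2,1}$. A leaf which misses $y_z$ is given the normal pointing away from $y_z$.
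The weight of a leaf through $y_z$ is shared between its two normals, each receiving the angle through which
the support plane of $z$ can be rolled in that direction. Thus $\ip n{y_z}\le0$ on the support of $\mu_z$.
Passing from $z$ to $w$ reverses exactly the normals $n_t$, so
\begin{equation}\label{flip}
\int F\,d\mu_z-\int F\,d\mu_w=\int_0^b\bigl(F(n_t)-F(-n_t)\bigr)\,dt
\end{equation}
for every continuous $\mu_z$-integrable function $F$.

\subsection{Mess's construction}\label{flat}

For $z,w\in\tilde\Omega$, define
$$\Delta(z,w)=y_w-y_z+\int_0^b n_t\,dt\ \in\ \R^{2,1}.$$

\begin{lemma}\label{delta}
If $w\ne z$, then $\ip{\Delta(z,w)}{\Delta(z,w)}>0$. The map $\Delta(z,\cdot)$ is differentiable at $z$, and
its derivative $A_z$ is a conformal isomorphism $T_z\tilde\Omega\to T_{y_z}\Hp$ which depends continuously
on $z$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(z,w)$ and $l=d(y_z,y_w)$. Expanding the product and using (\ref{signs}), we find
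\begin{equation}\label{spacelike}
\ip\Delta\Delta\ge(2\cosh l-2)+b^2\ge l^2+b^2 .
\end{equation}
This proves the first claim, since $l=b=0$ only if $w=z$.

Now let $w\to z$. Then $l\to0$, so the contribution to $b$ of the leaves which miss $y_z$ tends to $0$. So
does the contribution of a leaf through $y_z$, because the outward normal of $w$ tends to that of $z$. Hence
$b\to0$ and $\Delta\to0$, and (\ref{ode}) gives $B_t=B_z+O(b)$. In particular $B_w\to B_z$. Since
$|\ip{y_w}{n_t}|\le\sinh l$, (\ref{ode}) also gives
\begin{align*}
\xi(w)-\xi(z)&=B_z(y_w-y_z)+\int_0^bB_t\bigl(n_t-\ip{y_w}{n_t}u\bigr)\,dt\\
&=B_z\Delta+O(b^2+bl).
\end{align*}
By (\ref{spacelike}) the error is $O(\|\Delta\|^2)$ in any fixed norm. So $\Delta(z,\cdot)$ has derivative
$A_z=B_z^{-1}d\xi_z$ at $z$, and Lemma \ref{xi} completes the proof.
\end{proof}

We orient the sphere and the dome by their outward normals, so that $A_z$ preserves orientation.

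\section{A bound on bending}

In this section and the next, $\Omega$ satisfies the hypothesis of Theorem \ref{round}, and
$$c=\cosh(s/2),\qquad a=\frac1{4c+2}\le\frac16 .$$
The hypothesis enters only through the following estimate. The idea is that a support plane which makes a
full turn about an almost stationary axis sweeps out a large round annulus.

\begin{prop}\label{bend}
The leaves which meet a closed disk $D\subset\Hp$ of radius $\sinh^{-1}a$ have total measure less than $2\pi$.
\end{prop}

\begin{proof}
A half-plane whose boundary meets $D$ subtends an angle of at least $2\cot^{-1}a>2\pi/3$ at the center of
$D$, so three such half-planes cannot be disjoint. Thus, of any three leaves meeting $D$, one separates the
other two. These leaves therefore form a compact linearly ordered family, and a segment in $D$ from the first
to the last meets them all. Taking the extreme support planes at its ends, we obtain $z,w\in\tilde\Omega$
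such that $d(y_z,y_w)\le2a$ and $b(z,w)$ is the measure in question.

Suppose that $b(z,w)\ge2\pi$. Shift the parameter $t$ so that its range contains $[-\pi,\pi]$, and move
$\Omega$ by a M\"obius transformation so that $B_0$ is the identity. On the visual sphere of $y_0$, choose a
stereographic coordinate in which the endpoints of $\ell_0$ are $0$ and $\infty$. Both lie in $\Lambda$, so by
hypothesis there is a point $\zeta\in\Lambda$ with $e^{-s/2}\le|\zeta|\le e^{s/2}$. Represent it by the null
vector $\lambda$ with $\ip\lambda{y_0}=-1$. The component of $\lambda$ in the plane spanned by $u$ and $n_0$
has length $2|\zeta|/(1+|\zeta|^2)\ge1/c$. So there is $\theta\in[-\pi,\pi]$ with
$$\ip\lambda{\cos\theta\,u+\sin\theta\,n_0}\ge1/c .$$
Reversing the direction of travel if necessary, we may assume that $\theta\ge0$. For $0\le t\le\theta$, put
$$g(t)=\bigl\langle\lambda,\,B_t\bigl(\cos(\theta-t)\,u+\sin(\theta-t)\,n_0\bigr)\bigr\rangle .$$
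Since $B_tu$ is the outward normal of a support plane and $\zeta\in\Lambda$, we have
$\ip\lambda{B_tu}\le0$. In particular $g(\theta)\le0$, while $g(0)\ge1/c$. By (\ref{ode}),
$$g'(t)=\cos(\theta-t)\ip\lambda{B_t(n_t-n_0)}
+\sin(\theta-t)\bigl(1-\ip{n_0}{n_t}\bigr)\ip\lambda{B_tu},$$
and the second term is non-negative by (\ref{signs}).

To bound the first term, recall that if $v,v'$ lie in the closed future cone and $p\in\Ht$, then the
Cauchy--Schwarz inequality in $p^\perp$ gives
$$0\le-\ip v{v'}\le2\ip vp\ip{v'}p .$$
The vector $n_t-n_0$ lies in this cone, because its square is non-positive by (\ref{signs}) and
$-\ip{n_t-n_0}{y_t}=\ip{n_0}{y_t}\in[0,\sinh2a]$. The point $p=B_ty_t=P(y_t)$ is within $2a$ of
$P(y_0)=y_0$, so $-\ip\lambda p\le e^{2a}$. Therefore
$$0\le-\ip\lambda{B_t(n_t-n_0)}\le2e^{2a}\sinh2a=e^{4a}-1 .$$
The positive part of $\cos(\theta-t)$ has integral at most $1$ over $[0,\theta]$, so
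$$\frac1c\le g(0)-g(\theta)\le e^{4a}-1<\frac{1+2a}{1-2a}-1=\frac1c,$$
which is a contradiction.
\end{proof}

\section{Bounds on quasiconformal dilatation}

We begin with the idea of the construction. The point $y_z$ minimizes
$$x\mapsto\cosh d(x,y_z)+\int\max\{\ip xn,0\}\,d\mu_z(n).$$
By (\ref{flip}), replacing $z$ by $w$ changes this function by the linear function
$-\ip{\cdot}{\Delta(z,w)}$, which has no critical point on $\Hp$ when $w\neq z$. So two of these functions can
share a minimum point only because $\max\{\sigma,0\}$ has a corner. We obtain $\phi$ by rounding the corner
at scale $a$.

Choose a smooth function $h:\R\to[0,\infty)$ which vanishes on $(-\infty,-a]$ and whose second derivative is
even, has integral $1$, and satisfies $0\le h''\le2/(\pi a)$. This is possible because $4/\pi>1$. Then
$h'\ge0$, the support of $h''$ lies in $[-a,a]$, and
\begin{equation}\label{h}
h(\sigma)-h(-\sigma)=\sigma,\qquad \sigma h'(\sigma)\ge-\frac a{2\pi}.
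\end{equation}
The identity holds because $h'(\sigma)+h'(-\sigma)=1$. For the inequality, note that $\sigma h'(\sigma)$ can
be negative only on $[-a,0]$, where $h'(\sigma)\le2(a+\sigma)/(\pi a)$ and $|\sigma|(a+\sigma)\le a^2/4$.

\begin{proof}[Proof of Theorem \ref{round}]
For $z\in\tilde\Omega$, define $E_z:\Hp\to\R$ by
\begin{equation}\label{E}
E_z(x)=-\ip x{y_z}+\int h(\ip xn)\,d\mu_z(n).
\end{equation}
Only leaves within $\sinh^{-1}a$ of the segment $[y_z,x]$ contribute, so $E_z$ is finite and smooth. By
(\ref{flip}) and (\ref{h}),
\begin{equation}\label{change}
E_w=E_z-\ip{\cdot}{\Delta(z,w)} .
\end{equation}

\medskip\noindent{\em Definition of the map.}
The restriction to $\Hp$ of a linear function has Hessian equal to that function times the metric. Writing
$\sigma=\ip xn$ and $\delta=d(x,y_z)$, we find that for a unit vector $v\in T_x\Hp$,
$${\rm Hess}\,E_z(v,v)=\kappa+\int h''(\sigma)\ip vn^2\,d\mu_z,$$
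where
$$\kappa=\cosh\delta+\int\sigma h'(\sigma)\,d\mu_z .$$
By Proposition \ref{bend}, the set where $|\sigma|\le a$ has measure less than $2\pi$, and on this set
$\ip vn^2\le1+\sigma^2\le1+a^2$. Our bounds on $h$ therefore give
\begin{equation}\label{hess}
\cosh\delta-a\ \le\ \kappa\ \le\ {\rm Hess}\,E_z(v,v)\ \le\ \kappa+\frac4a+4a .
\end{equation}
So $E_z$ is strictly convex. It is also proper, since $E_z(x)\ge\cosh\delta$. We define $\tilde\phi(z)$ to be
its unique critical point.

\medskip\noindent{\em Distance from the retraction.}
From now on let $x=\tilde\phi(z)$. The vanishing of $dE_z$ at $x$ says that
$$y_z-\int h'(\sigma)\,n\,d\mu_z$$
is a multiple of $x$. Taking the product with $x$ shows that it equals $\kappa x$. Taking the product with
$y_z$ then gives
$$\kappa\cosh\delta=1+\int h'(\sigma)\ip n{y_z}\,d\mu_z\le1 .$$
With (\ref{hess}), this yields
\begin{equation}\label{near}
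\kappa\le1\qquad\text{and}\qquad\cosh\delta\le1+a .
\end{equation}
In particular, $d(\tilde\phi(z),y_z)<1$.

\medskip\noindent{\em Dilatation.}
Let $H$ be the Hessian of $E_z$ at $x$, viewed as a positive symmetric operator on $T_x\Hp$, and let
$\pr_x:\R^{2,1}\to T_x\Hp$ be the orthogonal projection. By (\ref{change}), $\tilde\phi(w)$ is the unique
solution $x'$ of ${\rm grad}\,E_z(x')=\pr_{x'}\Delta(z,w)$. The implicit function theorem, applied with
$\Delta$ as the parameter, and Lemma \ref{delta} show that $\tilde\phi$ is differentiable at $z$, with
$$d\tilde\phi_z=H^{-1}\circ\pr_x\circ A_z .$$
Each factor depends continuously on $z$ (for $H$, use (\ref{change})). The map $A_z$ is conformal. The map
$\pr_x:T_{y_z}\Hp\to T_x\Hp$ preserves orientation, and its singular values are $1$ and $\cosh\delta$, since
$|\pr_xv|^2=|v|^2+\ip vx^2$. So $\tilde\phi$ is an orientation-preserving $C^1$ local diffeomorphism. By
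(\ref{hess}) and (\ref{near}), we have $(1-a)\cosh\delta\le\kappa\le1$, and the dilatation at $z$ is at most
$$\frac{\cosh\delta}{\kappa}\Bigl(\kappa+\frac4a+4a\Bigr)\le\frac{1+4/a+4a}{1-a}
=\frac4a+\frac{5+4a}{1-a}\le\frac4a+7=16c+15 .$$

\medskip\noindent{\em Bijectivity.}
If $\tilde\phi(w)=\tilde\phi(z)=x$, then (\ref{change}) shows that $\Delta(z,w)$ is a multiple of the timelike
vector $x$, so $w=z$ by Lemma \ref{delta}. The map $\tilde\phi$ is proper, because it stays within distance $1$
of the proper map $z\mapsto y_z$. Its image is therefore closed as well as open, and $\tilde\phi$ is a
diffeomorphism onto $\Hp$.

\medskip\noindent{\em Naturality.}
A M\"obius transformation $\gamma$ preserving $\Omega$ preserves the dome, its support planes and its bending
measure. Each lift $\tilde\gamma$ of $\gamma$ to $\tilde\Omega$ thus determines an isometry $\hat\gamma$ of
$\Hp$, covering the action of $\gamma$ on the dome, with $y_{\tilde\gamma z}=\hat\gamma y_z$ and
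$\mu_{\tilde\gamma z}=\hat\gamma_*\mu_z$. Then $E_{\tilde\gamma z}\circ\hat\gamma=E_z$, so
$\tilde\phi\circ\tilde\gamma=\hat\gamma\circ\tilde\phi$. When $\gamma$ is the identity,
$\tilde\gamma\mapsto\hat\gamma$ is the isomorphism of covering groups induced by $r$. Hence $\tilde\phi$
descends to a diffeomorphism $\phi:\Omega\to\chb$, and the case of general $\gamma$ shows that $\phi$ is
conformally natural. The geodesic homotopy from $y_z$ to $\tilde\phi(z)$ descends as well, and its tracks have
length less than $1$.
\end{proof}

\section{Round annuli}

It remains to bound the moduli of round annuli in terms of injectivity radius. The two lengths which appear
below are those of the core curves of a round annulus and of its dome (compare \cite[Section 5]{BC13}).

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Let $R\subset\Omega$ be an essential round annulus, normalized so that $R=\{e^{-q/2}<|\zeta|<e^{q/2}\}$. The
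unit circle is homotopically non-trivial in $\Omega$. Its length in the Poincar\'e metric of $R$ is
$2\pi^2/q$, and by the Schwarz lemma its length in $\Omega$ is no greater. Under the hypothesis of
Theorem \ref{main} we therefore have $q\le\pi^2/\nu$. Theorem \ref{round} applies with $s=\pi^2/\nu$ and gives
$$K\le16\cosh(\pi^2/2\nu)+15\le8e^{\pi^2/2\nu}+23 .$$

For Theorem \ref{main2}, work in the upper half-space and consider the circles
$$\alpha_\rho(\theta)=\bigl(\rho e^{i\theta},\sqrt{1-\rho^2}\,\bigr),\qquad \frac1{\cosh(q/2)}<\rho\le1 .$$
The point $\alpha_\rho(\theta)$ lies strictly under the hemisphere with center $\cosh(q/2)e^{i\theta}$ and
radius $\sinh(q/2)$. The open disk under this hemisphere is contained in $R$, so the circles $\alpha_\rho$
miss $C$. Their projections to the dome are thus homotopic to $r(\alpha_1)$, which is non-trivial. For
$\rho<1$ it follows that $2\hat\nu$ is at most the length $2\pi\rho/\sqrt{1-\rho^2}$ of $\alpha_\rho$. Letting
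$\rho$ decrease to $1/\cosh(q/2)$, we obtain $\sinh(q/2)\le\pi/\hat\nu$. Theorem \ref{round} applies with
$\sinh(s/2)=\pi/\hat\nu$ and gives
$$K\le16\Bigl(1+\frac\pi{\hat\nu}\Bigr)+15=\frac{16\pi}{\hat\nu}+31 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{manifold}]
The boundary of the convex hull of the limit set consists of the domes of the components of the domain of
discontinuity. Construct $\phi$ on every component using the same $s$ and $h$. The naturality argument applies
equally to a M\"obius transformation taking one component to another, so the resulting map and homotopy are
$\Gamma$-equivariant and descend to the quotient.
\end{proof}

\end{document}
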